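# Periodicity of higher Witt groups and equivariant maps of spheres

Claude

*Autonomous unpublished manuscript*

**Introduction**

This note gives a short proof of Karoubi's periodicity theorem for the higher Witt groups [12, Theorem 1.10], and corrects its constant. Let $A$ be a ring with antiinvolution in which 2 is invertible, and let $\alpha=8r$ or $8r-4$, with $r>0$. The theorem provides natural homomorphisms of $W_*$-modules

$$\beta:{}_\varepsilon W_i(A)\longrightarrow{}_\varepsilon W_{i+\alpha}(A)\quad\text{and}\quad\beta':{}_\varepsilon W_{i+\alpha}(A)\longrightarrow{}_\varepsilon W_i(A)$$

whose composites are multiplication by a power of 2, given in [12] as $2\cdot8^r$. **This value is right for $\alpha=4$, but false for every $\alpha\ge8$**, so the statement cannot be proved as printed. We prove it, for all $\alpha$, with the constant

$$c_\alpha=16^r\ \text{ if }\alpha=8r-4,\qquad c_\alpha=2\cdot16^r\ \text{ if }\alpha=8r.$$

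This is the strongest possible form of the theorem: we show in section 2 that any constant valid for $A=\mathbf Z[1/2]$ is a multiple of $c_\alpha$. It is also what the argument of [12] gives once a factor 2, lost in Lemma 1.8 there, is restored. If 2 is not invertible, our method gives the constant $8c_\alpha$.

The hard step in [12] is to find a good element of degree $+\alpha$. It is taken from the computation of the Hermitian K-theory of $\mathbf Z[1/2]$ by Berrick and Karoubi [2], which rests on the 2-primary K-theory of the integers, hence on Voevodsky's proof of the Milnor conjecture. The later homotopy fixed point theorem [3] also depends on Voevodsky's work.

Here the element comes from an equivariant map between spheres. The existence proof uses no K-group of positive degree, no finite field and no topological K-theory. Besides products, it takes from Hermitian K-theory only the square of Kobal and Williams, a general consequence of Karoubi's fundamental theorem. The only computation is read off the first seven stems of the $E_2$-term of the Adams spectral sequence.

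The two topological lemmas are classical, and we include their proofs. Lemma 1.5, with its proof, is due to Adams [1]. Lemma 1.6 is the existence half of a theorem of Bredon [4] and Landweber [15]; see also [16] and [8]. Equivariant homotopy theory was brought into Hermitian K-theory long ago by Crabb [6], and related bounds for Witt groups of real varieties appear in [13, §7]. What seems to be new is the deduction of periodicity from these lemmas, and the correction of the constant.

## 1. Periodicity of the higher Witt groups.

**1.1.** Let $\varepsilon$ be a central element of $A$ with $\varepsilon\bar\varepsilon=1$. We write ${}_\varepsilon GW_n(A)$, $n\in\mathbf Z$, for the Hermitian K-groups, denoted by ${}_\varepsilon L_n(A)$ in [12]. The higher Witt groups are the cokernels of the hyperbolic map:

$${}_\varepsilon W_n(A)=\operatorname{Coker}\,[H:K_n(A)\longrightarrow{}_\varepsilon GW_n(A)].$$

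We omit $\varepsilon$ when it is 1, and put $\mathbf Z'=\mathbf Z[1/2]$. Under cup-product, the groups ${}_{\pm1}W_n(\mathbf Z')$ form a ring $W_*$. If $1/2\in A$, the groups ${}_{\pm\varepsilon}W_n(A)$ form a $W_*$-module, naturally in $A$. The elements of $W_n(\mathbf Z')$ are central when $n$ is even.

**1.2.** Let $G=\mathbf Z/2$. For a spectrum $X$ with a $G$-action, the homotopy orbits, homotopy fixed points and Tate spectrum form a cofibration

$$X_{hG}\longrightarrow X^{hG}\longrightarrow X^{tG}.$$

Let $K$ be the connective K-theory spectrum of $\mathbf Z'$, on which $G$ acts by duality. Let $GW$ be the Grothendieck–Witt spectrum of $\mathbf Z'$. The negative K-groups of this regular ring vanish, so $\pi_nGW=GW_n(\mathbf Z')$ for all $n\in\mathbf Z$ [19, §8]. We use the following result in the form given by Schlichting [19, §7, in particular Theorem 7.6].

**1.3. THEOREM** (Kobal [14], Williams, Schlichting)**.** *There is a homotopy cartesian square*

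$$\begin{array}{ccc}GW&\xrightarrow{\ \lambda\ }&L\\ \downarrow&&\downarrow\\ K^{hG}&\longrightarrow&K^{tG}\end{array}$$

*in which the homotopy fiber $K_{hG}\to GW$ of $\lambda$ is induced by $H$. On homotopy groups, $\lambda$ is a homomorphism of graded rings $GW_*(\mathbf Z')\to L_*$, and $L_4$ contains an invertible element $b$.*

**1.4.** We record two immediate consequences.

(a) The map $\lambda$ induces a ring homomorphism $W_*(\mathbf Z')\to L_*$ which is bijective in degrees $\le0$. Indeed, $K_{hG}$ is connective and $K_0(\mathbf Z')\to\pi_0K_{hG}$ is onto.

(b) An element of $L_n$ lies in the image of $\lambda$ as soon as its image in $\pi_nK^{tG}$ comes from $\pi_nK^{hG}$.

We shall see that the lifting problem in (b) has a solution, up to the factor $c_\alpha$, for any connective spectrum. Let $\mathcal A$ be the mod 2 Steenrod algebra and $\mathcal A_0$ the exterior subalgebra on $Sq^1$. We abbreviate $\operatorname{Ext}^{s,t}_{\mathcal A}(M,\mathbf F_2)$ to $\operatorname{Ext}^{s,t}(M)$.

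**1.5. LEMMA** (Adams)**.** *Let $M$ be a graded $\mathcal A$-module of finite type, zero in degrees $<m$ and free over $\mathcal A_0$. For $r\ge0$, the group $\operatorname{Ext}^{s,t}(M)$ vanishes in each of the following cases:*

*(i) $s\ge4r$ and $t-s<m+8r$;*

*(ii) $s\ge4r+1$ and $t-s<m+8r+1$.*

*Proof.* We first check that

$$(*)\qquad\operatorname{Ext}^{1,t}(M)=0\ \text{ for }t<m+2,\qquad\operatorname{Ext}^{4,t}(M)=0\ \text{ for }t<m+12.$$

Suppose that $M=\mathcal A_0$ and $m=0$. Then $\operatorname{Ext}^{s,t}(M)$ is an extension of the kernel of $h_0$ on $\operatorname{Ext}^{s,t-1}(\mathbf F_2)$ by the cokernel of $h_0$ in $\operatorname{Ext}^{s,t}(\mathbf F_2)$. In the range $t-s\le7$, a basis of $\operatorname{Ext}(\mathbf F_2)$ is [18, §3.2]

$$h_0^i\ (i\ge0),\quad h_1,\quad h_1^2,\quad h_0^ih_2\ (0\le i\le2),\quad h_2^2,\quad h_0^ih_3\ (0\le i\le3).$$

For $s=1$ and $t-s\le0$ we find only $h_0$. For $s=4$ we find only $h_0^4$ and $h_0^3h_3$, the latter in stem 7. All three are multiples of $h_0$, and no power of $h_0$ is killed by $h_0$. This gives $(*)$ for $\mathcal A_0$.

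In general, choose a homogeneous $\mathcal A_0$-basis of $M$, and let $M_j$ be the $\mathcal A_0$-span of the basis elements of degree $\ge j$. It contains all elements of degree $>j$, so it is an $\mathcal A$-submodule. The quotient $M_j/M_{j+1}$ is a sum of copies of $\mathcal A_0$ shifted by $j$, and $\operatorname{Ext}^{s,t}(M_j)=0$ for $j>t$. Hence $(*)$ holds for $M$.

Now take a minimal free resolution $P_\bullet\to M$, so that $\operatorname{Ext}^{s,*}(M)$ is dual to the generators of $P_s$. The resolution splits over $\mathcal A_0$, because $M$ and $\mathcal A$ are $\mathcal A_0$-free. The image of $P_4\to P_3$ is therefore $\mathcal A_0$-free, and by $(*)$ it vanishes in degrees $<m+12$. We may repeat the argument with this module in place of $M$. By induction, $P_{4r}$ starts in degree $\ge m+12r$ and $P_{4r+1}$ in degree $\ge m+12r+2$. By minimality, $P_{s+1}$ always starts at least one degree higher than $P_s$. Statements (i) and (ii) follow. ∎

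We now work with genuine $G$-spectra [7]. Each such spectrum $E$ has a natural cofibration

$$(\mathrm S)\qquad E_{hG}\longrightarrow E^G\longrightarrow\Phi(E).$$

The geometric fixed point functor $\Phi$ commutes with smash products. If $\sigma$ is the sign representation, then $\Phi(S^{k\sigma})=S^0$ for every $k\in\mathbf Z$.

**1.6. LEMMA** (Bredon, Landweber)**.** *There is a stable $G$-map $f:S^{\alpha\sigma}\to S^0$ such that $\Phi(f)$ has degree $c_\alpha$.*

*Proof.* For $E=S^{-(\alpha+1)\sigma}$, the cofibration (S) gives an exact sequence

$$[S^{(\alpha+1)\sigma},S^0]^G\xrightarrow{\ \Phi\ }\mathbf Z\longrightarrow\pi_{-1}(T).$$

Here $T=E_{hG}$ is the Thom spectrum of $-(\alpha+1)$ times the canonical line bundle on $\mathbf RP^\infty$.

The mod 2 cohomology of $T$ has basis $x^jU$, $j\ge0$, where the Thom class $U$ has degree $m=-\alpha-1$. Since $\alpha+1$ is odd, $Sq^1(x^jU)=(j+1)x^{j+1}U$, so this cohomology is free over $\mathcal A_0$. For the same reason $H_*(T;\mathbf Z')=0$, so the homotopy groups of $T$ are finite 2-groups.

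The Adams spectral sequence thus gives a finite filtration of $\pi_{-1}(T)$, whose $s$-th quotient is a subquotient of the $\mathbf F_2$-vector space $\operatorname{Ext}^{s,t}(H^*T)$ with $t-s=-1=m+\alpha$. By Lemma 1.5, this quotient vanishes for $s\ge4r$ if $\alpha=8r-4$, and for $s\ge4r+1$ if $\alpha=8r$. In both cases $c_\alpha$ kills $\pi_{-1}(T)$.

Hence $c_\alpha\in\mathbf Z$ lifts to a map $S^{(\alpha+1)\sigma}\to S^0$. Its restriction to $S^{\alpha\sigma}$ is the required $f$. ∎

**1.7. LEMMA.** *Let $X$ be a connective spectrum with a $G$-action. Then the cokernel of $\pi_\alpha X^{hG}\to\pi_\alpha X^{tG}$ is killed by $c_\alpha$.*

*Proof.* Let $E$ be the genuine $G$-spectrum $F(EG_+,X)$, so that $E^G=X^{hG}$ and $\Phi(E)=X^{tG}$. The map $f\wedge E$ gives a commutative square

$$\begin{array}{ccc}\pi_\alpha(S^{\alpha\sigma}\wedge E)^G&\longrightarrow&\pi_\alpha X^{tG}\\ \downarrow&&\quad\downarrow{\scriptstyle c_\alpha}\\ \pi_\alpha X^{hG}&\longrightarrow&\pi_\alpha X^{tG}.\end{array}$$

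The underlying spectrum of $S^{\alpha\sigma}\wedge E$ is $\Sigma^\alpha X$, which has no homotopy below degree $\alpha$. The same is then true of its homotopy orbits. By (S), the top arrow is onto. ∎

**1.8. THEOREM.** *Let $1/2\in A$ and $\alpha=8r$ or $8r-4$, with $r>0$. For all $i\in\mathbf Z$ there are natural homomorphisms of $W_*$-modules*

$$\beta:{}_\varepsilon W_i(A)\longrightarrow{}_\varepsilon W_{i+\alpha}(A)\quad\text{and}\quad\beta':{}_\varepsilon W_{i+\alpha}(A)\longrightarrow{}_\varepsilon W_i(A)$$

*such that both composites are multiplication by $c_\alpha$.*

*Proof.* Write $\alpha=4n$. By Lemma 1.7 and 1.4(b), there is $u\in W_\alpha(\mathbf Z')$ with $\lambda(u)=c_\alpha b^n$. By 1.4(a), there is $v\in W_{-\alpha}(\mathbf Z')$ with $\lambda(v)=b^{-n}$. Then $\lambda(uv)=c_\alpha$, and 1.4(a) gives $uv=c_\alpha$ in $W_0(\mathbf Z')$. Let $\beta$ and $\beta'$ be the cup-products with the central elements $u$ and $v$. ∎

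**1.9.** The same proof applies when 2 is not invertible. This supplement is not needed for Theorem 1.8, and it uses the following recent results.

For symmetric bilinear forms over $\mathbf Z$, Theorem 1.3 holds with $L$ replaced by the spectrum $L^{gs}(\mathbf Z)$, except that there is no invertible element $b$ [5, II and IV]. The signature is a ring homomorphism $L^{gs}_{4*}(\mathbf Z)\to L_{4*}(\mathbf R)=\mathbf Z[b^{\pm1}]$. It is injective, with image $\mathbf Zb^k$ in degree $4k\ge0$ and $8\mathbf Zb^k$ in degree $4k<0$ [9, §1.2].

For any ring $A$, the Karoubi–Grothendieck–Witt groups of symmetric, even or quadratic forms are modules over $GW_*(\mathbf Z)$ [5, IV]. They are the classical groups in degrees $\ge0$ [10]. We define ${}_\varepsilon W_i(A)$ from them as in 1.1.

**1.10. THEOREM.** *For any ring $A$ with antiinvolution, and each of these three kinds of forms, there are natural homomorphisms ${}_\varepsilon W_i(A)\rightleftarrows{}_\varepsilon W_{i+\alpha}(A)$ whose composites are multiplication by $8c_\alpha$.*

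*Proof.* Statements 1.4(a) and 1.4(b) hold for $\mathbf Z$. With Lemma 1.7, they give $u\in W_\alpha(\mathbf Z)$ of signature $c_\alpha b^n$ and $v\in W_{-\alpha}(\mathbf Z)$ of signature $8b^{-n}$. Then $uv=8c_\alpha$ in $W_0(\mathbf Z)=\mathbf Z$, and we take cup-products as before. ∎

For $\alpha=8$ this gives 256, which improves the constant 512 of [12, Theorem 1.11]. For $\alpha=4$ it gives 128. We do not obtain the value 64 stated there, and we explain in 2.5 why no cup-product can.

## 2. Optimality of the constant.

**2.1.** We compare with the topological Hermitian K-theory of $\mathbf R$, as in [11] and [12]. Splitting a real form into its positive and negative parts gives

$$GW_d^{top}(\mathbf R)=KO_d\oplus KO_d\qquad(d\in\mathbf Z).$$

The hyperbolic map is the diagonal, and the forgetful map is $(p,q)\mapsto p+q$. The map $(p,q)\mapsto p-q$ induces a ring homomorphism

$$\tau:W_*(\mathbf Z')\longrightarrow KO_*,$$

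which is the signature in degree 0. By Bott periodicity, the part of $KO_*$ in degrees divisible by 4 is

$$\mathbf Z[z,y^{\pm1}]/(z^2-4y),\qquad z\in KO_{-4},\ y\in KO_{-8}.$$

**2.2. LEMMA.** *For $n>0$ we have*

$$\tau(W_{4n}(\mathbf Z'))\subset2\,KO_{4n}\quad\text{and}\quad\tau(W_{-4n}(\mathbf Z'))\subset(2z)^n\,\mathbf Z.$$

*Proof.* Let $d$ be a nonzero multiple of 4. The map $K_d(\mathbf Z')\to KO_d=\mathbf Z$ is zero. For $d<0$, its source vanishes. For $d>0$, the group $KO_d$ is detected by a rational Pontryagin class, and these classes vanish on flat bundles [17, Appendix C].

Consequently, if $(p,q)$ comes from $GW_d(\mathbf Z')$, then $p+q=0$ and $p-q=2p$. This proves the first inclusion, and also the second for $n=1$.

Let $\theta\in W_{-4}(\mathbf Z')$ be the element with $\lambda(\theta)=b^{-1}$. By 1.4(a), $W_{-4n}(\mathbf Z')=\theta^n\,W_0(\mathbf Z')$. The second inclusion follows for all $n$. ∎

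**2.3. THEOREM.** *Let $A=\mathbf Z'$, and let $\beta$, $\beta'$ be homomorphisms of $W_*$-modules as in Theorem 1.8, except that $\beta'\beta$ is multiplication by an integer $N$. Then $c_\alpha$ divides $N$. In particular, $N=2\cdot8^r$ is possible only for $\alpha=4$.*

*Proof.* Put $u=\beta(1)\in W_\alpha(\mathbf Z')$ and $v=\beta'(1)\in W_{-\alpha}(\mathbf Z')$. Linearity gives $N\cdot 1=\beta'(u)=vu$, so $N=\tau(v)\tau(u)$. We apply Lemma 2.2.

If $\alpha=8r$, the group $KO_\alpha$ is generated by $y^{-r}$, and $N$ is a multiple of

$$(2z)^{2r}\cdot2y^{-r}=2\cdot16^r.$$

If $\alpha=8r-4$, it is generated by $zy^{-r}$, and $N$ is a multiple of

$$(2z)^{2r-1}\cdot2zy^{-r}=16^r.$$

Finally, $2\cdot16^r$ never divides $2\cdot8^r$, and $16^r$ divides it only for $r=1$. ∎

Restricting the statement to degrees $i\ge0$ does not help. The same argument then applies to the $\alpha$-fold suspension of $\mathbf Z'$, whose Witt groups are those of $\mathbf Z'$ shifted by $\alpha$.

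**2.4. Remark.** Lemma 1.8 of [12] asserts that $8y$ lies in $\tau(W_{-8}(\mathbf Z'))$, whereas this image is contained in $(2z)^2\mathbf Z=16y\mathbf Z$. The factor 2 is lost at the claimed isomorphism ${}_{-1}W^{top}_{-6}\approx{}_1W'^{\,top}_{-8}$. In the exact sequence used there, this map is followed by a map to $H^1(\mathbf Z/2;KO_{-7})$, which has order 2 and cannot be neglected.

**2.5. Remark.** Let $u\in W_\alpha(\mathbf Z)$ and $v\in W_{-\alpha}(\mathbf Z)$, with $\alpha=4n$. By 1.9, the image of $v$ in $W_{-\alpha}(\mathbf Z')$ is $\theta^nw$, where the signature of $w$ is divisible by 8. The computation in 2.3 then shows that $8c_\alpha$ divides the signature of $uv$. So Theorem 1.10 is the best result obtainable by cup-products with classes over $\mathbf Z$. In particular, the two classes used for $\alpha=4$ in [12, Theorem 1.11] have images $2zy^{-1}$ and $16z$ under $\tau$, and their product is 128 rather than 64.
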